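\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{myDef}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large A short proof of the Chen--Lin--Ma theorems\\ on subdivisions of KNRS graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph satisfying the Kohayakawa--Nagle--R\"odl--Schacht (KNRS) conjecture, and let $k\geq 1$. Chen, Lin and Ma proved three facts about the subdivisions of $H$.
\begin{itemize}
\item The $(2k-1)$-subdivision satisfies Sidorenko's inequality.
\item The $2k$-subdivision satisfies the KNRS inequality up to a constant factor.
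\item No such factor is needed when $H$ is regular.
\end{itemize}
We deduce all three from one elementary inequality for nonnegative matrices. The proof is self-contained and uses neither graph limits nor a reduction to regular host graphs. It also gives a constant factor that does not depend on $k$.
\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $t(H,G)$ be the proportion of maps $V(H)\to V(G)$ that send edges to edges. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The \emph{$\ell$-subdivision} $H^{(\ell)}$ arises from $H$ by inserting $\ell$ new vertices into every edge, so it has $(\ell+1)e(H)$ edges.

\subsection{Background}

A bipartite graph $H$ is \emph{Sidorenko} if $t(H,G)\geq t(K_2,G)^{e(H)}$ for all graphs $G$. Sidorenko~\cite{S93} conjectured that every bipartite graph has this property. Many families do, although a counterexample has recently been announced~\cite{OAI}.

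A comparable bound for non-bipartite $H$ requires an assumption on the host. An $n$-vertex graph is \emph{$(\rho,d)$-dense} if each set $S$ of at least $\rho n$ vertices spans at least $d|S|^2/2$ edges. Throughout, $\rho$ and $d$ lie in $(0,1)$; the case $d\geq 1$ would be vacuous.

\begin{conj}[Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}]\label{conj}
Given a graph $H$ and $d,\varepsilon\in(0,1)$, there is $\rho>0$ such that all sufficiently large $(\rho,d)$-dense graphs $G$ satisfy $t(H,G)\geq(1-\varepsilon)d^{e(H)}$.
\end{conj}

A graph $H$ for which this holds is called \emph{KNRS}. Examples include Sidorenko graphs, complete multipartite graphs~\cite{KNRS}, odd cycles~\cite{Re14} and cographs~\cite{HLee}; see~\cite{BSW,JLee,Li} for others. Conlon, Kim, Lee and Lee~\cite{CKLL} linked the two properties by showing that $H^{(1)}$ is Sidorenko whenever $H$ is KNRS.

\subsection{Weakly-KNRS graphs}

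To treat longer subdivisions, Chen, Lin and Ma~\cite{CLM} allowed the loss of a constant factor.

\begin{myDef}[\cite{CLM}]
A graph $H$ is \emph{weakly-KNRS} if there is $c_H\in(0,1]$ with the following property. For each $d\in(0,1)$ there is $\rho>0$ such that all sufficiently large $(\rho,d)$-dense graphs $G$ satisfy $t(H,G)\geq c_H\,d^{e(H)}$.
\end{myDef}

The point is that $c_H$ may not depend on $d$.

\subsection{Our results}

We give a single short proof of the two main theorems of~\cite{CLM}.

\begin{thm}[Chen, Lin and Ma]\label{thm:main}
For every KNRS graph $H$ and every integer $k\geq 1$,
\begin{itemize}
\item[(a)] $H^{(2k-1)}$ is Sidorenko;
\item[(b)] $H^{(2k)}$ is weakly-KNRS.
\end{itemize}
\end{thm}

\begin{thm}[Chen, Lin and Ma]\label{thm:regular}
For every regular KNRS graph $H$ and every integer $k\geq 1$, the graph $H^{(2k)}$ is KNRS.
\end{thm}

Together, these show that $K_r^{(\ell)}$ is KNRS for all $r$ and $\ell$. Our proof gives an explicit bound. Put
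\[
\kappa(H)=\begin{cases}1&\text{if $H$ is regular,}\\ 4^{-e(H)}&\text{otherwise.}\end{cases}
\]
We show that if $H$ is KNRS, then every $(\rho,d)$-dense graph $G$, of any order, satisfies
\begin{equation}\label{eq:explicit}
t(H^{(2k)},G)\ \geq\ \kappa(H)\,d^{(2k+1)e(H)}-2^{e(H)}\rho^2.
\end{equation}
The constant obtained in~\cite{CLM} for Theorem~\ref{thm:main}(b) is $2^{-v(H)-2ke(H)}$.

In~\cite{CLM} the three statements are proved by three separate arguments on graphons. Part (a) rests on the theorem of Coregliano and Razborov~\cite{CR} that Sidorenko's inequality need only be tested on regular graphons. So do the independent proof of (a) by Im, Li and Liu~\cite{ILL} and the later derivation by Zhao~\cite{Zhao}, both of which also cover theta substitutions. Part (b) is proved by restricting a graphon to a large closed set of points at which many walks start. Theorem~\ref{thm:regular} is proved by dividing the number of $x$--$y$ walks by $g(x)g(y)$, where $g(x)$ counts the walks of length $k$ from $x$.

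We borrow this last idea. The division leaves a weight $g^{\deg v}$ at each vertex $v$ of $H$, and regularity is used in~\cite{CLM} to make these weights equal. Our main observation is that they can simply be replaced by their minimum. This minimum is at least $g-1$, so it has mean at least $1$ once $g$ is scaled to have mean $2$. The argument then works for every $H$ and for both parities, and the host graph never has to be regularized or restricted. In (a), the standard tensor power trick removes the constant. In (b), adding $\rho^2$ to every entry of the walk matrix absorbs the error terms, which makes graph limits unnecessary.

Section~2 fixes notation and proves three known facts. Section~3 contains the new argument, and Section~4 contains two remarks.

\section{Preliminaries}

None of the three lemmas below is new. We include their proofs so that the whole argument can be checked here.

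\subsection{Kernels and walks}

Let $V$ be a set of $n$ elements. For $f,h\colon V\to\mathbb{R}$, write $\E f=\frac1n\sum_x f(x)$ and $\ip{f}{h}=\E(fh)$, and let $\one$ be the constant function $1$. A \emph{kernel} on $V$ is a symmetric function $M\colon V\times V\to[0,\infty)$. We set
\[
(Mf)(x)=\frac1n\sum_{y}M(x,y)f(y),\qquad
t(H,M)=\frac{1}{n^{v(H)}}\sum_{\phi\colon V(H)\to V}\ \prod_{uv\in E(H)}M(\phi(u),\phi(v)).
\]
Suppose that $G$ is a graph on $V$. For $s\geq1$, let $A_s(x,y)$ be the number of $x$--$y$ walks of length $s$, divided by $n^{s-1}$. Then $A_s$ is a kernel with values in $[0,1]$. As an operator, it is the $s$th power of the adjacency kernel $A=A_1$. A homomorphism from $H^{(s-1)}$ to $G$ consists of a map $V(H)\to V$ and a connecting walk of length $s$ for each edge of $H$. Hence
\begin{equation}\label{eq:walks}
t(H^{(s-1)},G)=t(H,A_s).
\end{equation}

The first lemma says that paths are Sidorenko. The random walk proof is the one used by Alon, Hoory and Linial~\cite{AHL}.

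\begin{lem}[Blakley and Roy~\cite{BR}]\label{lem:paths}
If $p=t(K_2,G)$, then $\E(A_k\one)\geq p^k$ for all $k\geq 1$.
\end{lem}

\begin{proof}
Assume $p>0$. Choose one of the $pn^2$ ordered edges $x_0x_1$ uniformly, and continue by simple random walk to $x_k$. Each $x_i$ equals $x$ with probability $\deg(x)/(pn^2)$, so $\log\deg(x_i)$ has expectation at least $\log(pn)$ by the convexity of $s\log s$. The reciprocal of the probability of the chosen walk is $pn^2\prod_{i=1}^{k-1}\deg(x_i)$. Its expectation is the number of walks of length $k$, namely $n^{k+1}\E(A_k\one)$. By Jensen's inequality, this is at least $pn^2(pn)^{k-1}$.
\end{proof}

\subsection{Reiher's inequality}

We use the following form of a lemma of Reiher~\cite{Re14}.

\begin{lem}\label{lem:reiher}
If $G$ is $(\rho,d)$-dense, then $\ip{h}{Ah}\geq d\,(\E h)^2-\rho^2$ for all $h\colon V\to[0,1]$.
\end{lem}

\begin{proof}
Every $S\subseteq V$ satisfies $2e(G[S])\geq d|S|^2-\rho^2n^2$, since the right side is negative when $|S|<\rho n$. Put each vertex $x$ into $S$ independently with probability $h(x)$. Then $2e(G[S])$ has expectation $n^2\ip{h}{Ah}$, and $|S|^2$ has expectation at least $(n\,\E h)^2$.
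\end{proof}

\subsection{The KNRS property with weights}

The next lemma is a finite version of \cite[Lemma~2.10]{BSW}. It is the only place where the KNRS property of $H$ is used.

\begin{lem}\label{lem:weights}
Let $H$ be KNRS. Let $U$ be a kernel on a finite set $X$ such that $\sum_{x,y}f(x)U(x,y)f(y)\geq\big(\sum_x f(x)\big)^2$ for all $f\colon X\to[0,\infty)$. Then every $w\colon X\to[0,\infty)$ satisfies
\[
\sum_{\phi\colon V(H)\to X}\ \prod_{v\in V(H)}w(\phi(v))\prod_{uv\in E(H)}U(\phi(u),\phi(v))\ \geq\ \Big(\sum_{x\in X}w(x)\Big)^{v(H)}.
\]
\end{lem}

\begin{proof}
Call the left side $T$. By homogeneity we may assume $\sum_x w(x)=1$. Fix $q\in(0,1)$ with $qU\leq 1$. Form a random graph $\Gamma$ on $\{1,\dots,N\}$ by drawing independent labels $x_1,\dots,x_N$ from the distribution $w$, and then joining each pair $i<j$ independently with probability $qU(x_i,x_j)$. All but an $O(1/N)$ proportion of the maps $V(H)\to V(\Gamma)$ are injective, so $t(H,\Gamma)$ has expectation $q^{e(H)}T+o(1)$ as $N\to\infty$.

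Condition on the labels and fix $S\subseteq V(\Gamma)$. The hypothesis on $U$, applied to $f(x)=|\{i\in S:x_i=x\}|$, shows that $e(\Gamma[S])$ has expectation at least $(q|S|^2-N)/2$. This random variable is a sum of at most $N^2/2$ independent indicators. By Hoeffding's inequality~\cite{Hoe}, it falls more than $N^{3/2}$ below its expectation with probability at most $\exp(-4N)$. There are only $2^N$ sets $S$. Hence, for any fixed $d\in(0,q)$ and $\rho>0$, the graph $\Gamma$ is $(\rho,d)$-dense with probability $1-o(1)$.

As $H$ is KNRS, it follows that $q^{e(H)}T\geq(1-\varepsilon)d^{e(H)}$ for all $d\in(0,q)$ and $\varepsilon\in(0,1)$. Thus $T\geq1$.
\end{proof}

\section{The proofs}

Both theorems are trivial if $H$ has no edges, and isolated vertices affect none of the densities involved. In this section, therefore, $H$ is a KNRS graph with $m\geq1$ edges and no isolated vertices. Everything follows from one lemma.

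\begin{lem}\label{lem:key}
Let $M$ be a kernel on $V$ and let $g\colon V\to[0,\infty)$. Suppose that
\begin{equation}\label{eq:dom}
\ip{f}{Mf}\geq\ip{f}{g}^2\qquad\text{for all } f\colon V\to[0,\infty).
\end{equation}
Then $t(H,M)\geq\kappa(H)\,(\E g)^{2m}$.
\end{lem}

\begin{proof}
We may assume $\E g>0$. Replacing $(M,g)$ by $(\lambda^2M,\lambda g)$ with $\lambda>0$ preserves \eqref{eq:dom} and multiplies both sides of the conclusion by $\lambda^{2m}$. So we may take $\E g=1$ if $H$ is regular, and $\E g=2$ otherwise. In either case we must show that $t(H,M)\geq1$.

Define
\[
w(x)=\min_{v\in V(H)}g(x)^{\deg v}.
\]
If $H$ is regular of degree $\Delta$, then $\E w=\E(g^{\Delta})\geq1$ by convexity. Otherwise, we use the inequality $s^r\geq s-1$, valid for all $s\geq0$ and $r\geq1$, to get $\E w\geq\E g-1=1$.

The function $w$ vanishes outside $X=\{x:g(x)>0\}$. On $X$, put $U(x,y)=M(x,y)/(g(x)g(y))$. Applying \eqref{eq:dom} to $f/g$, extended by zero outside $X$, shows that $U$ satisfies the hypothesis of Lemma~\ref{lem:weights}. Since $g^{\deg v}\geq w$ for every $v$, that lemma gives
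\begin{align*}
t(H,M)&\geq\frac{1}{n^{v(H)}}\sum_{\phi\colon V(H)\to X}\ \prod_{v\in V(H)}g(\phi(v))^{\deg v}\prod_{uv\in E(H)}U(\phi(u),\phi(v))\\
&\geq(\E w)^{v(H)}\geq1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(a)]
The graph $H^{(2k-1)}$ is bipartite and has $2km$ edges. Let $G$ be any graph and put $p=t(K_2,G)$. By the Cauchy--Schwarz inequality, every $f$ satisfies
\[
\ip{f}{A_{2k}f}=\ip{A_kf}{A_kf}\geq\ip{A_kf}{\one}^2=\ip{f}{A_k\one}^2.
\]
So Lemma~\ref{lem:key} applies with $M=A_{2k}$ and $g=A_k\one$. Together with \eqref{eq:walks} and Lemma~\ref{lem:paths}, it gives
\[
t(H^{(2k-1)},G)\geq\kappa(H)\,p^{2km}.
\]
Apply this bound to the tensor power $G^{\otimes r}$, in which two $r$-tuples of vertices are adjacent when they are adjacent in every coordinate. Since $t(F,G^{\otimes r})=t(F,G)^r$ for every graph $F$, we obtain $t(H^{(2k-1)},G)\geq\kappa(H)^{1/r}p^{2km}$. Now let $r\to\infty$.
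\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:regular}]
Let $G$ be $(\rho,d)$-dense, and put
\[
M(x,y)=A_{2k+1}(x,y)+\rho^2,\qquad g=\sqrt d\,A_k\one.
\]
By homogeneity, it suffices to check \eqref{eq:dom} for $f\geq 0$ with $\E f=1$. For such $f$, the function $h=A_kf$ takes values in $[0,1]$, because $A_k$ does. Lemma~\ref{lem:reiher} therefore gives
\[
\ip{f}{Mf}=\ip{h}{Ah}+\rho^2\geq d\,\ip{h}{\one}^2=\ip{f}{g}^2.
\]
Since $t(K_2,G)\geq d$, Lemma~\ref{lem:paths} gives $\E g\geq d^{k+1/2}$. Thus $t(H,M)\geq\kappa(H)\,d^{(2k+1)m}$ by Lemma~\ref{lem:key}.

Now expand the product of $m$ factors in $t(H,M)$. One of the $2^m$ resulting terms is $t(H,A_{2k+1})=t(H^{(2k)},G)$, and each of the others is at most $\rho^2$. This proves \eqref{eq:explicit}. Given $\varepsilon\in(0,1)$, choose $\rho$ so that $2^m\rho^2=\varepsilon\,\kappa(H)\,d^{(2k+1)m}$. Then
\[
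t(H^{(2k)},G)\geq(1-\varepsilon)\,\kappa(H)\,d^{e(H^{(2k)})}.
\]
Taking $\varepsilon=1/2$ shows that $H^{(2k)}$ is weakly-KNRS. If $H$ is regular, then $\kappa(H)=1$, so $H^{(2k)}$ is KNRS.
\end{proof}

\section{Concluding remarks}

If $H$ is only weakly-KNRS, the proofs of Lemmas~\ref{lem:weights} and~\ref{lem:key} go through with an extra factor $c_H$ in their conclusions. Both parts of Theorem~\ref{thm:main} therefore hold under this weaker assumption. Remarks and results to this effect appear in~\cite{CLM} and, for $H^{(1)}$, in~\cite{CKLL}.

Chen, Lin and Ma suspect that $H^{(2k)}$ is KNRS for every KNRS graph $H$, and we do not settle this. In our proof, the constant comes only from replacing the weights $g^{\deg v}$ by their minimum. Li~\cite{Li} calls a graph \emph{weighted-KNRS} if the graphon form of Lemma~\ref{lem:weights} allows a different weight at each vertex, with the geometric mean of the weights on the right side. For such a graph, $g^{2m/v(H)}$ can take the place of $w$ in Lemma~\ref{lem:key}, and convexity gives the constant $1$. It would thus be enough to show that every KNRS graph is weighted-KNRS.

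\end{document}
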